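\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{A Direct Justification of Dynamic Mode Decomposition\\ near Stable Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Dynamic Mode Decomposition (DMD) fits a linear map to observations of a nonlinear system. Haller and Kasz\'as showed that, near a stable fixed point, this map approximates the linearized dynamics on an attracting slow spectral submanifold (SSM). Their proof rests on Hartman's $C^1$ linearization theorem. Here we prove their theorem without appeal to any linearization theorem or invariant manifold theorem. The DMD error is a Taylor remainder multiplied by a pseudo-inverse. The SSM is given by an explicit formula, and one scalar differential inequality controls its smoothness, tangency and attractivity. The argument makes the dependence of the error constant on the data explicit, and examples show that this dependence is sharp. It also carries over to noninvertible maps on Banach spaces.

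\section{Introduction}

DMD, introduced by Schmid \cite{schmid10}, builds a linear model from pairs of snapshots. To set it up, we consider a system with a fixed point at the origin,
\begin{equation}
\dot x=f(x)=Ax+\tilde f(x),\qquad x\in\R^n,\qquad \tilde f(0)=0,\quad D\tilde f(0)=0,
\label{eq:system}
\end{equation}
and denote its flow map by $\bF^t$. The system is seen through an observable $\phi\colon\R^n\to\R^d$. We measure $\phi$ from its equilibrium value, so that $\phi(0)=0$ throughout.

For a fixed sampling time $\Delta t>0$ and states $x^1,\dots,x^m$, let
\[
X=[x^1,\dots,x^m],\qquad \hat X=\bF^{\Delta t}(X),\qquad \Phi=\phi(X),\qquad \hat\Phi=\phi(\hat X),
\]
where functions act column by column. DMD returns the matrix $\cD$ minimizing $|\hat\Phi-\cD\Phi|$, with $|\cdot|$ the Euclidean (Frobenius) norm. When $\Phi$ has rank $d$, the minimizer is
\begin{equation}
\cD=\hat\Phi\Phi^\dagger,\qquad \Phi^\dagger=\Phi^{\mathrm T}(\Phi\Phi^{\mathrm T})^{-1}.
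\label{eq:DMD}
\end{equation}
The question is what this $d\times d$ matrix says about the $n$-dimensional nonlinear system \eqref{eq:system}.

\section{Prior justifications for DMD}

The traditional answer relates DMD to the Koopman operator (Rowley et al.\ \cite{rowley09}). Haller and Kasz\'as \cite[Theorem 1]{HK} gave a different answer that applies to generic observables: once fast transients have decayed, $\cD$ approximates the linearized dynamics on a $d$-dimensional attracting SSM.

Their proof first linearizes the full system by the theorem of Hartman \cite{hartman60}, including a H\"older estimate on the derivative of the conjugacy. It then expands $\hat\Phi\Phi^{\mathrm T}$ and $(\Phi\Phi^{\mathrm T})^{-1}$ in the linearizing coordinates. Most of the difficulty lies in Hartman's theorem, for which Chicone and Swanson \cite{chicone00} give another proof and Newhouse \cite{newhouse17} gives a Banach space version. For analytic maps with semisimple linear part, Kogelbauer and de la Llave \cite{kogelbauer26} have recently constructed differentiable linearizations of resonant SSMs.

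The SSM could also be taken from the theory of pseudo-unstable manifolds \cite{irwin80,llave95,chen97}, as Buza and Haller \cite{buza26} do for continuum vibrations. All these routes solve an equation in a space of functions or orbits, and must establish the differentiability of its solution.

Neither task is needed here. The elementary topological conjugacy between a sink and its linear part is in general not differentiable at the fixed point. We show that it nevertheless maps the slow subspace onto an attracting $C^1$ manifold, which is all the DMD theorem requires. Beyond calculus and basic facts about ODEs, we use only Brouwer's fixed point theorem in $\R^d$.

The individual tools are classical. Bounding a least-squares error by a Taylor remainder is standard in system identification (see, e.g., Xin, Chiu and Sundaram \cite{xin23}). Our conjugacy is the wave operator used by Nelson \cite{nelson69}, a form of the familiar matching of orbits across a sphere (see Arnold \cite{arnold73} and Kvalheim and Sontag \cite{kvalheim25}). Cone conditions on pairs of orbits, combined with a topological existence argument, appear in Bates and Jones \cite{bates89} and in Capi\'nski and Zgliczy\'nski \cite{capinski11}. In Banach spaces, we use the known device of placing the cut-off in the finite-dimensional slow variable (cf.\ \cite{buza26}). Our contribution is to combine these tools into a short, self-contained proof of the DMD theorem.

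\section{A direct justification for the DMD algorithm}

\subsection{Continuous dynamical systems}
\label{sec:flows}

Suppose that, for some $d<n$, the eigenvalues of $A$ satisfy
\begin{equation}
\re\lambda_n\le\dots\le\re\lambda_{d+1}<\re\lambda_d\le\dots\le\re\lambda_1<0.
\label{eq:gap}
\end{equation}
Let $E$ be the real spectral subspace of $\lambda_1,\dots,\lambda_d$, and $F$ that of the remaining eigenvalues. Let the columns of $T_E$ and $T_F$ be bases of $E$ and $F$, and define $\Lambda_E$ by $AT_E=T_E\Lambda_E$. We write $P_E$ and $P_F$ for the corresponding row blocks of $[T_E,T_F]^{-1}$.\footnote{Another normalization of these left eigenvectors changes (A4) below only by a constant factor, which the proof absorbs. The proof also applies to $d=n$, with $F=\{0\}$.} The amplitude and the condition number of the data are
\[
\rho=|P_EX|,\qquad \kappa=|\Phi|\,|\Phi^\dagger|.
\]
The letter $K$ denotes positive constants that may change from line to line but depend neither on the data nor on $m$.

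\begin{thm}[\textbf{DMD near a stable fixed point of an ODE}]
\label{thm:flows}
Assume that
\begin{itemize}
\item[(A1)] The spectrum of $A$ satisfies \eqref{eq:gap}.
\item[(A2)] $f\in C^2$ near the origin.
\item[(A3)] $\phi\in C^2$ and $\operatorname{rank}\left[D\phi(0)|_E\right]=d$.
\item[(A4)] $\operatorname{rank}\Phi=d$ and $|P_FX|,\,|P_F\hat X|\le|P_EX|^{1+\beta}$ for some $\beta\in(0,1]$.
\end{itemize}
Let $C=D\phi(0)T_E$ and $M=Ce^{\Lambda_E\Delta t}C^{-1}$. Then the following hold:
\begin{itemize}
\item[(i)] There is a $d$-dimensional, forward-invariant $C^1$ manifold $\cW(E)$ tangent to $E$ at the origin. Near the origin, $\phi$ is a $C^1$ chart on $\cW(E)$. In this chart, the time-$\Delta t$ map on $\cW(E)$ has linearization $M$ and is locally topologically conjugate to $M$.
\item[(ii)] $\cW(E)$ is attracting: for each $x$ near the origin, there is $p\in\cW(E)$ with
\[
|\bF^t(x)-\bF^t(p)|\le K_\mu|x|\,e^{\mu t},\qquad t\ge0,
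\]
for every $\mu>\re\lambda_{d+1}$. The value $\mu=\re\lambda_{d+1}$ is also allowed if the eigenvalues with this real part are semisimple.
\item[(iii)] There is $\rho_0>0$, independent of the data, such that $|\cD-M|\le K\kappa\rho^\beta$ whenever $\rho\le\rho_0$. That is,
\begin{equation}
\cD=D\phi(0)T_E\,e^{\Lambda_E\Delta t}\left(D\phi(0)T_E\right)^{-1}+\mathcal O\left(|P_EX|^\beta\right),
\label{eq:main}
\end{equation}
with implied constant $K\kappa$.
\end{itemize}
\end{thm}

\begin{proof}
We begin with (iii), which does not involve the manifold. Let $r$ be a $C^2$ function with $r(0)=0$ and $Dr(0)T_E=0$. Taylor's theorem gives $|r(x)|\le K(|P_Fx|+|x|^2)$ near the origin. For small $\rho$, assumption (A4) gives $|X|\le K\rho$, and hence
\begin{equation}
|r(X)|\le K\left(|P_FX|+|X|^2\right)\le K\rho^{1+\beta}.
\label{eq:taylor}
\end{equation}
This applies to both
\[
r_1=\phi\circ\bF^{\Delta t}-M\phi\qquad\text{and}\qquad r_2=\phi-CP_E,
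\]
because $Dr_1(0)T_E=Ce^{\Lambda_E\Delta t}-MC=0$ and $Dr_2(0)T_E=C-C=0$. As $C$ is invertible by (A3), the bound for $r_2$ gives $|\Phi|\ge\rho/K$ for small $\rho$. As $\Phi\Phi^\dagger=I$, formula \eqref{eq:DMD} gives
\[
\cD-M=(\hat\Phi-M\Phi)\Phi^\dagger=r_1(X)\Phi^\dagger .
\]
Therefore $|\cD-M|\le K\rho^{1+\beta}\kappa/|\Phi|\le K\kappa\rho^\beta$, which is (iii).

For (i) and (ii), we switch off $\tilde f$ outside a small ball and call the resulting flow $\bG^t$. For each $y$, the point $\bG^t(e^{-At}y)$ stops changing after a finite time. Its final value $H(y)$ defines a topological conjugacy, and the manifold is $H(E)$. Its properties follow by tracking the angle between $E$ and the segment joining two solutions. Appendix \ref{app:flows} gives this part of the proof in full.
\end{proof}

\begin{rem}
Theorem \ref{thm:flows} is Theorem 1 of \cite{HK}, with two tacit points made explicit: the normalization $\phi(0)=0$ and the dependence of the constant in \eqref{eq:main} on $\kappa$. The proof in \cite{HK} uses both. It expands $\phi$ without a constant term, and it treats the inverse Gram matrix of the data as $\mathcal O(\rho^{-2})$. Section \ref{sec:examples} shows that \eqref{eq:main} is false if either point is ignored.
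\end{rem}

\begin{rem}
No H\"older exponent of a linearizing map enters the proof, so it gives every $\beta\in(0,1]$ directly. The bound on $P_F\hat X$ in (A4) is never used. As in \cite{HK}, the manifold $\cW(E)$ is not claimed to be unique; ours depends on the cut-off.
\end{rem}

\subsection{Discrete and infinite-dimensional dynamical systems}

The same argument applies to a map $f(x)=Ax+\tilde f(x)$ on a Banach space $\cB$, such as the Poincar\'e map of a periodically forced system. Here $A$ is bounded, $\tilde f(0)=0$ and $D\tilde f(0)=0$. Given a splitting $\cB=E\oplus F$, we let $T_E\colon\R^d\to E$ be an isomorphism and write $x=T_EP_Ex+P_Fx$ with $P_Fx\in F$. We also set $|X|^2=\sum_j|x^j|^2$ and denote the spectral radius by $\spr$.

\begin{thm}[\textbf{DMD near a stable fixed point of a map}]
\label{thm:maps}
Assume that
\begin{itemize}
\item[(B1)] $E$ and $F$ are closed and $A$-invariant, $\dim E=d$, and every eigenvalue $\lambda$ of $A|_E$ satisfies $\spr(A|_F)<|\lambda|<1$.
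\item[(B2)] $\tilde f\in C^{1,\alpha}$ near the origin for some $\alpha\in(0,1]$.
\item[(B3)] Assumptions (A3) and (A4) hold with $\hat X=f(X)$ and $\beta\le\alpha$.
\end{itemize}
Then statements (i)--(iii) of Theorem \ref{thm:flows} hold with $f$ in place of $\bF^{\Delta t}$ and $\Lambda_E$ in place of $e^{\Lambda_E\Delta t}$. The estimate in (ii) becomes $|f^k(x)-f^k(p)|\le K_\mu|x|\,\mu^k$ for every $\mu>\spr(A|_F)$.
\end{thm}

\begin{proof}
Statement (iii) follows as before, with $|X|^{1+\alpha}$ in place of $|X|^2$ in \eqref{eq:taylor}. Statements (i) and (ii) are proved in Appendix \ref{app:maps}.
\end{proof}

\begin{rem}
For $\cB=\R^n$ and $\alpha=1$, this gives Theorem 2 of \cite{HK}. For general $\cB$, it gives their Theorem 3, without the assumptions that $A$ is invertible and $\alpha$-contracting. That statement needs two corrections. Its gap inequality must be read in the direction that makes $E$ slow, and its exponent must satisfy $\beta\le\alpha$ (see Section \ref{sec:rough}).
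\end{rem}

\section{Examples}
\label{sec:examples}

\subsection{Ill-conditioned data}

Let $\dot x=\diag(-1,-2,-3)\,x$, $d=2$ and $\phi(x)=(x_1,\,x_2+x_3)$, so that $M=\diag(e^{-\Delta t},e^{-2\Delta t})$. For small $\tau>0$ and $0\le s\le\tau$, take the two states
\[
x^1=(\tau,0,0),\qquad x^2=(0,s,\tau^{1+\beta}).
\]
Assumptions (A1)--(A4) hold, and $\Phi=\diag(\tau,\,s+\tau^{1+\beta})$. A direct computation gives
\[
|\cD-M|=\left(e^{-2\Delta t}-e^{-3\Delta t}\right)\frac{\tau^{1+\beta}}{s+\tau^{1+\beta}},
\qquad \rho\asymp\tau,\qquad \kappa\asymp\frac{\tau}{s+\tau^{1+\beta}}.
\]
The error is thus comparable to $\kappa\rho^\beta$ for all these data, so the bound in (iii) is sharp. For $s=0$, the error does not even tend to zero with $\rho$, although $\Phi$ has full rank.

\subsection{An uncentered observable}

For the same system, let $d=1$, $\phi(x)=1+x_1$ and $X=(\rho,0,0)^{\mathrm T}$. Then $\cD=(1+\rho e^{-\Delta t})/(1+\rho)$ tends to $1$ as $\rho\to0$, whereas $M=e^{-\Delta t}$. The normalization $\phi(0)=0$ is therefore necessary.

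\subsection{A map of low smoothness}
\label{sec:rough}

Let $f(x_1,x_2)=(\tfrac12x_1+|x_1|^{1+\alpha},\,\lambda x_2)$ with $2^{-1-\alpha}<\lambda<\tfrac12$. Take $\phi(x)=x_1$ and $X=(\rho,0)^{\mathrm T}$. Then (A4) holds for every $\beta$ and $\kappa=1$, but $\cD-M=\rho^\alpha$. The restriction $\beta\le\alpha$ in Theorem \ref{thm:maps} is therefore necessary.

\section{Conclusions}

The justification of DMD on slow SSMs separates into two independent facts. The formula for the DMD matrix follows from Taylor's theorem, and the attracting manifold is the image of $E$ under an explicit topological conjugacy. Neither fact requires a smooth linearization, and our proof does not produce one. Smooth linearization remains the basis of the higher-order DDL algorithm of \cite[Theorem 4]{HK}, which we have not treated here.

\appendix

\section{Proof of statements (i) and (ii) of Theorem \ref{thm:flows}}
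\label{app:flows}

We write $x=u+v$ with $u\in E$ and $v\in F$.

\paragraph{Step 1: Cut-off.}
Choose constants with $0<2c<|\re\lambda_1|$ and $|\re\lambda_d|<a<b<|\re\lambda_{d+1}|$, and put $\gamma=b-a$. A real Jordan basis with small nilpotent part gives an inner product, used from now on, for which $E\perp F$ and
\begin{equation}
\langle Ax,x\rangle\le-2c|x|^2,\qquad \langle Au,u\rangle\ge-a|u|^2,\qquad \langle Av,v\rangle\le-b|v|^2.
\label{eq:adapted}
\end{equation}
Let $\chi$ be a smooth function equal to $1$ for $|x|\le\frac12$ and to $0$ for $|x|\ge1$, and set $N(x)=\chi(x/\delta)\tilde f(x)$. By (A2), $\|DN(x)\|\le L\min(|x|,\delta)$ with $L$ independent of small $\delta$. Hence
\begin{equation}
|N(x)-N(x')|\le\ell\,|x-x'|,\qquad \ell=L\min(|x|+|x'|,\delta).
\label{eq:lip}
\end{equation}
Fix $\delta$ so that $L\delta\le\min(c,\gamma/5)$, and let $\bG^t$ be the global $C^2$ flow of $\dot x=Ax+N(x)$. By \eqref{eq:adapted} and \eqref{eq:lip}, both $\bG^t$ and $e^{At}$ shrink norms at least by the factor $e^{-ct}$ for $t\ge0$. Consequently, for $t\ge0$,
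\begin{equation}
\bG^t=\bF^t\ \text{ on }\ U=\{|x|<\delta/2\},\qquad \bG^{-t}=e^{-At}\ \text{ on }\ \{|x|\ge\delta\}.
\label{eq:agree}
\end{equation}

\paragraph{Step 2: The conjugacy.}
Put $H(0)=0$, and for $y\ne0$ define
\[
H(y)=\bG^t(e^{-At}y)\qquad\text{for any } t\ge0 \text{ with } |e^{-At}y|\ge\delta .
\]
By \eqref{eq:agree}, the choice of $t$ does not matter. It follows that
\begin{equation}
\bG^t\circ H=H\circ e^{At}\quad(t\in\R),\qquad H(y)=y\quad(|y|\ge\delta).
\label{eq:conj}
\end{equation}
A single $t$ works throughout a neighborhood of any $y\neq0$, so $H$ is $C^2$ away from the origin. For $0<|y|<\delta$, choosing $t$ with $|e^{-At}y|=\delta$ gives $|H(y)|\le e^{-ct}\delta$. This $t$ tends to infinity as $y\to0$, so $H$ is continuous at $0$.

Exchanging the two flows in the definition gives $H^{-1}$, with the same properties. Thus $H$ is a homeomorphism of $\R^n$ and a $C^2$ diffeomorphism of $\R^n\setminus\{0\}$.

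Let $W=H(E)$. This set is closed and invariant under $\bG^t$ for all $t\in\R$. By \eqref{eq:conj}, every solution in $W$ lies in $E$ for all sufficiently negative times.

\paragraph{Step 3: The angle inequality.}
Let $z=\xi+\eta$, with $\xi\in E$ and $\eta\in F$, be the difference of two distinct solutions of the cut-off system. Let $\ell(t)$ be the quantity in \eqref{eq:lip} along this pair, so that $|\dot z-Az|\le\ell|z|$. The squared sine of the angle between $z$ and $E$ is $q=|\eta|^2/|z|^2$, and
\[
\dot q=\frac{2\langle w,\dot z\rangle}{|z|^2},\qquad w=(1-q)\eta-q\xi .
\]
By \eqref{eq:adapted}, $\langle w,Az\rangle\le-\gamma q(1-q)|z|^2$. Moreover, $|w|^2=q(1-q)|z|^2\le|z|^2/4$. Therefore
\begin{equation}
\dot q\le-2\gamma\,q(1-q)+\ell(t).
\label{eq:angle}
\end{equation}
Since $\ell\le\gamma/5$, the right-hand side is negative at $q=\frac12$. Hence the inequality $q\le\frac12$, once it holds, persists in forward time.

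\paragraph{Step 4: $W$ is a $C^1$ graph tangent to $E$.}
For two distinct solutions in $W$, we have $q=0$ in the distant past, and so $q\le\frac12$ at all times. Then \eqref{eq:angle} gives $\dot q\le-\gamma q+\ell$, and
\begin{equation}
q(0)\le\int_{-\infty}^0e^{\gamma t}\ell(t)\,dt\le\tfrac15 .
\label{eq:integral}
\end{equation}
Thus $|\eta|\le\frac12|\xi|$ for any two points of $W$. In other words, $W$ is the graph $v=h(u)$ of a $\frac12$-Lipschitz function with $h(0)=0$.

The domain of $h$ is all of $E$. Indeed, let $H_E$ be the $E$-component of $H|_E$, and fix $u\in E$. By \eqref{eq:conj}, the continuous map $y\mapsto u+y-H_E(y)$ is bounded on $E$, so it sends a large closed ball into itself. By Brouwer's theorem it has a fixed point $y$, and then $H_E(y)=u$.

By Step 2, $W\setminus\{0\}$ is a $d$-dimensional $C^2$ submanifold. Its tangent vectors are limits of rescaled secants, so they also satisfy $|\eta|\le\frac12|\xi|$. The inverse function theorem then shows that $h$ is $C^2$ on $E\setminus\{0\}$.

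By dominated convergence, the integral in \eqref{eq:integral} tends to zero as the two initial points tend to the origin. The Lipschitz constant of $h$ on $\{|u|\le R\}$ therefore tends to zero with $R$. This gives both $Dh(0)=0$ and $Dh(u)\to0$ as $u\to0$, so $h\in C^1$.

We set $\cW(E)=W\cap U$, which is forward invariant under $\bF^t$ by \eqref{eq:agree}. By (A3), $\phi$ is a $C^1$ chart on it near the origin. By the chain rule, the time-$\Delta t$ map has derivative $M$ at the origin in this chart. By \eqref{eq:conj}, the local homeomorphism $\phi\circ H\circ T_EC^{-1}$ conjugates $M$ to that map. This proves (i).

\paragraph{Step 5: Attraction.}
For $x\in W$, take $p=x$. Otherwise, let $x=u+v$ and $\sigma=|v-h(u)|\le2|x|$. For each integer $k\ge1$, choose $p_k\in W$ so that $\bG^k(p_k)$ and $\bG^k(x)$ have the same $E$-component. This is possible because $W$ is an invariant graph over all of $E$.

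For the solutions starting at $x$ and $p_k$, we have $q(k)=1$. By Step 3, $q>\frac12$ on $[0,k]$, and so $|\xi|\le|\eta|$ on that interval. At $t=0$, the Lipschitz bound on $h$ gives
\[
|\eta|\le\sigma+\tfrac12|\xi|\le\sigma+\tfrac12|\eta|,
\]
whence $|x-p_k|\le2|\eta|\le4\sigma\le8|x|$. A subsequence of $p_k$ thus converges to some $p\in W$. For the pair $x,p$, we obtain
\[
|z(0)|\le8|x|,\qquad |\xi(t)|\le|\eta(t)|\quad\text{for all }t\ge0 .
\]
It follows that $|z|\le2|\eta|$ and $|\dot\eta-A\eta|\le2\ell|\eta|$, with $\ell(t)\le10L|x|e^{-ct}$.

For every $\mu$ allowed in (ii), there is a constant $B$ with $\|e^{At}|_F\|\le Be^{\mu t}$ for $t\ge0$. Variation of constants and Gronwall's inequality now give
\[
|\eta(t)|\le B\,|\eta(0)|\,e^{\mu t}\exp\left(2B\int_0^\infty\ell(s)\,ds\right)\le K_\mu|x|\,e^{\mu t}.
\]
For small $x$, both $x$ and $p$ lie in $U$, where $\bG^t=\bF^t$. This proves (ii). \qed

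\section{Proof of statements (i) and (ii) of Theorem \ref{thm:maps}}
\label{app:maps}

We follow the five steps of Appendix \ref{app:flows}.

\paragraph{Step 1.}
By (B1), there are constants $0<b<a<c<1$ and an equivalent norm of the form $|u+v|=\max(|u|,|v|)$ such that
\[
a|u|\le|Au|\le c|u|,\qquad |Av|\le b|v|.
\]
To obtain it, use a Jordan basis on $E$ and the norm $\sup_{k\ge0}b^{-k}|A^kv|$ on $F$. Take the cut-off function $\chi$ on the finite-dimensional space $E$, and put $N(x)=\chi(u/\delta)\tilde f(x)$ and $g=A+N$. On the slab $S=\{|v|\le\delta\}$, the estimate \eqref{eq:lip} holds with
\[
\ell=L\min(|x|+|x'|,\delta)^\alpha\le\varepsilon:=L\delta^\alpha .
\]
Fix $\delta$ so that $c+\varepsilon<1$ and $3\varepsilon\le a-b$. On $S$, we then have $|N|\le\varepsilon\delta$ and $|g(x)|\le(c+\varepsilon)|x|$. In particular, $g(S)\subset S$, and $g=f$ on the forward-invariant ball $U=\{|x|<\delta/2\}$.

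\paragraph{Step 2.}
Define $H\colon E\to S$ by $H(0)=0$ and $H(y)=g^k(A^{-k}y)$ for any $k\ge0$ with $|A^{-k}y|\ge\delta$. Only the inverse of $A|_E$ is used here. As before, $H$ is well defined, is $C^1$ away from $0$, equals the identity for $|y|\ge\delta$, and satisfies $g\circ H=H\circ A$. For $0<|y|<\delta$, the least admissible $k$ gives $|H(y)|\le(c+\varepsilon)^k\delta/a$, so $H$ is continuous at $0$. Let $W=H(E)$.

\paragraph{Step 3.}
Let $\xi_j+\eta_j$ be the difference of two orbits of $g$ in $S$. If $\xi_j\ne0$ and $s_j=|\eta_j|/|\xi_j|\le1$, then
\begin{equation}
|\xi_{j+1}|\ge(a-\varepsilon)|\xi_j|,\qquad s_{j+1}\le\frac{bs_j+\ell_j}{a-\varepsilon}\le1 .
\label{eq:slope}
\end{equation}

\paragraph{Step 4.}
For distinct $y,y'\in E$, the orbits $H(A^jy)$ and $H(A^jy')$ equal $A^jy$ and $A^jy'$ for all sufficiently negative $j$. Iterating \eqref{eq:slope} gives, for all large $k$,
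\[
|\xi_0|\ge(a-\varepsilon)^k|A^{-k}(y-y')|,\qquad
s_0\le\sum_{j\ge1}\frac{b^{j-1}\,\ell_{-j}}{(a-\varepsilon)^j}\le\frac{\varepsilon}{a-b-\varepsilon}\le\frac12 .
\]
Near any $y\ne0$, one value of $k$ serves all pairs. The first inequality therefore shows that $H_E$ is injective and has an invertible derivative away from $0$. It is onto by Brouwer's theorem, as before. Being the identity outside a ball, it is a homeomorphism of $E$.

Hence $W$ is the graph of a $\frac12$-Lipschitz function $h\colon E\to F$ that is $C^1$ away from $0$, and $H\colon E\to W$ is a homeomorphism. The sum above tends to zero as $y,y'\to0$, by dominated convergence. Thus $h\in C^1$ and $Dh(0)=0$. Statement (i) follows for $\cW(E)=W\cap U$ exactly as in Appendix \ref{app:flows}.

\paragraph{Step 5.}
The map $g$ is a bijection of $W$. For $x\in U$, we can therefore choose $p_k\in W$ so that the orbits of $x$ and $p_k$ have $\xi_k=0$. By \eqref{eq:slope}, this forces $|\xi_j|\le|\eta_j|$ for $0\le j\le k$. As before, $|x-p_k|\le8|x|$. Since $W$ is a continuous graph over the finite-dimensional space $E$, a subsequence converges to some $p\in W$.

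For the pair $x,p$, we have $|\xi_j|\le|\eta_j|$ for all $j\ge0$. Hence $|\eta_{j+1}-A\eta_j|\le\ell_j|\eta_j|$, where $\ell_j\le K(c+\varepsilon)^{\alpha j}$ is summable. Given $\mu>\spr(A|_F)$, pass to an equivalent norm on $F$ in which $\|A|_F\|\le\mu$. In that norm, $|\eta_{j+1}|\le(\mu+K\ell_j)|\eta_j|$, and so $|\eta_j|\le K_\mu|x|\,\mu^j$. For small $x$, both orbits stay in $U$, which proves (ii). \qed

\end{document}
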